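# Two-Way Mean Group Estimation When Both Dimensions of the Panel Are Short

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a correlated random coefficient model in which intercepts and slopes vary over units and over groups, such as firms, teachers or calendar periods. Each of $N$ units is observed a fixed number $T$ of times. The number of groups may be proportional to $N$, so that no coefficient in either dimension can be estimated consistently. We characterize the observation patterns that identify the average slope. Under a mobility condition that permits bounded group sizes, the two-way mean group estimator with $K_x$ regressors is unbiased and $\sqrt N$-consistent whenever $T\ge K_x+3$. With fewer periods, no estimator attains this rate uniformly, even for normal regressors. We also establish asymptotic normality and propose a corrected jackknife for inference. The proofs rest on a weighted inequality for the design matrix that remains useful as its smallest nonzero eigenvalue tends to zero.

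## 1 Introduction

When slopes are correlated with regressors, pooled regressions generally do not estimate the average slope. The mean group principle of Pesaran and Smith (1995) is to estimate each slope and then average. Chamberlain (1992) and Lu and Su (2025) show that this works in short panels with time effects. In their setting, only one dimension is short: there are finitely many time effects, and each is shared by all $N$ units.

In many data sets the second dimension is short as well. Workers are observed at firms with few employees, students meet teachers with few pupils, and unbalanced panels contain many small region-year cells. This paper asks whether mean group estimation survives in such data. We consider
$$y_{it}=z_{it}'(a_i+b_{j(i,t)})+u_{it},\qquad i\in[N],\ t\in[T], \tag{1.1}$$
where $z_{it}=(1,x_{it}')'$ has dimension $K=K_x+1\ge2$ and $j(i,t)\in[J]$ is the group to which observation $(i,t)$ belongs. Both $a_i$ and $b_j$ contain an intercept and $K_x$ slopes. The two-way mean group (TW-MG) estimator fits all coefficients by least squares and averages the fitted slopes.

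Three features of (1.1) matter for the analysis. First, $J$ may be proportional to $N$, so the group coefficients cannot be treated as accurately estimated common parameters. Second, slopes may be correlated with the regressors in both dimensions. Third, the design is nearly singular. Among many small groups, some will have almost collinear regressors. The smallest nonzero eigenvalue of the Gram matrix then tends to zero, and the largest leverage tends to one. Because all coefficients are estimated jointly, the errors in these groups could spread through the sample.

We make three contributions. First, for every observation pattern, we give a necessary and sufficient condition for identification of the average slope (Theorem 3.1). Connectedness, which suffices for two-way intercepts, is not enough.

Second, we prove that the TW-MG estimator has mean squared error at most $C/N$ when $T\ge K_x+3$, and that this threshold is sharp (Theorem 3.3). This is our main result. It requires the units that change groups to form well-connected markets in which each group has at least a constant number of movers. The constant does not depend on $N$ or $J$, and the network as a whole may be weakly connected. The threshold is the one that would apply if all group coefficients were known. Thus, estimating order $N$ additional intercepts and slopes requires no additional period.

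Third, we prove asymptotic normality and give confidence intervals of length $O_p(N^{-1/2})$ under arbitrary heteroskedasticity and serial correlation (Theorems 4.1 and 4.2).

The paper is related to three strands of literature. Fixed-$T$ random coefficient models with finitely many common parameters are studied by Chamberlain (1992), Arellano and Bonhomme (2012), Graham and Powell (2012), and Lu and Su (2025), whose estimator and jackknife are our starting point. Keane and Neal (2020) and Lu and Su (2023) let slopes vary in two dimensions, but take both dimensions to be large.

For the sparse two-way model of Abowd, Kramarz and Margolis (1999), Jochmans and Weidner (2019) relate the precision of scalar effects to the connectivity of the network. Verdier (2020) studies common slopes, He and Robin (2026) study ridge estimation, and Crippa (2026) estimates a common complementarity parameter. Kline, Saggio and Sølvsten (2020) treat general linear models, assuming that the maximal leverage is bounded away from one. We are not aware of an earlier $\sqrt N$ result for two-way correlated slopes with bounded numbers of observations in both dimensions.

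Finally, matrix Chernoff bounds (Tropp, 2012) would require group sizes of order at least $\log J$ here. The small-ball bounds of Koltchinskii and Mendelson (2015) and Mourtada (2022) concern identically distributed rows that vary in all directions. Our rows are sparse and have different supports.

Section 2 describes the procedures. Section 3 treats identification and the rate of convergence, and Section 4 treats inference. Section 5 concludes. All proofs are in the appendices.

*Notation.* We write $[n]=\{1,\dots,n\}$. The Euclidean or Frobenius norm is $\|\cdot\|$, the spectral norm is $\|\cdot\|_{\rm sp}$, and $A^+$ is the Moore–Penrose inverse. A vector $\theta\in\mathbb R^{JK}$ has blocks $\theta_j\in\mathbb R^K$. Limits are taken as $N\to\infty$ with $T$ and $K_x$ fixed. The network and all distributions may change with $N$.

## 2 Model, Estimation and Inference Procedure

### 2.1 Model

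We condition on the assignment $j(i,t)$, on $b=(b_1',\dots,b_J')'$, and on any other common shocks. Fix a unit vector $c\in\mathbb R^K$ whose first coordinate is zero, so that $c$ selects a slope or a combination of slopes. Define
$$\beta_i=c'\Big(a_i+\frac1T\sum_{t}b_{j(i,t)}\Big),\qquad \bar\beta=\frac1N\sum_i\beta_i,\qquad \beta^0=E\bar\beta .$$
The parameters of interest are the sample average $\bar\beta$ and the population average $\beta^0$.

### 2.2 Estimation procedure

Let $y_i$, $u_i$ and $x_i$ stack the observations of unit $i$. Let $Z_i$ have rows $z_{it}'$, and let $D_i$ be the matrix such that $D_i\theta=(z_{it}'\theta_{j(i,t)})_{t\in[T]}$. Put
$$M_i=I_T-Z_iZ_i^+,\qquad A_i=M_iD_i,\qquad W=\sum_iA_i'A_i .$$
The least squares estimates are $\hat b=W^+\sum_iA_i'y_i$ and $\hat a_i=Z_i^+(y_i-D_i\hat b)$. The TW-MG estimator is
$$\hat\beta=\frac1{NT}\sum_{i,t}c'(\hat a_i+\hat b_{j(i,t)}).$$

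Define $g_i\in\mathbb R^{JK}$ by $g_i'\theta=T^{-1}\sum_tc'\theta_{j(i,t)}-c'Z_i^+D_i\theta$. With $g=\sum_ig_i$ and $h=W^+g$, we have
$$N\hat\beta=\sum_ic'Z_i^+y_i+g'\hat b=\sum_iw_i'y_i,\qquad w_i=Z_i^{+\prime}c+A_ih. \tag{2.1}$$
The two terms of $w_i$ are orthogonal. The second reflects the estimation of the group coefficients.

**Remark 2.1 (The balanced panel).** The model of Lu and Su (2025) has $j(i,t)=t$ and zero slopes in $b_j$. If coordinates of $b_j$ are known to be zero, the corresponding columns of $D_i$ can be dropped. Theorems 3.2–4.2 then hold with the same proofs, restricted to the remaining coordinates. As in their paper, interactive effects whose loadings have conditional mean zero can be left in $u_{it}$.

### 2.3 Inference procedure

Let $W_{-i}$, $\hat b^{(-i)}$ and $\hat\beta^{(-i)}$ be computed without unit $i$. The jackknife pseudo-values are $\psi_i=N\hat\beta-(N-1)\hat\beta^{(-i)}$. Their sample variance $\hat\Omega^{\rm JK}$ is the variance estimator of Lu and Su (2025).

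When groups are small, $\psi_i$ contains noise from $\hat b^{(-i)}$ that need not vanish. We remove its contribution by a leave-out correction of the kind introduced by Kline, Saggio and Sølvsten (2020). Let $I=\{i:\|w_i\|^2\le\sqrt N\}$, and let $\bar\psi_I$ be the mean of $\psi_i$ over $I$. Define
$$\ell_{ik}=A_kW_{-i}^+(g_i-A_i'A_ih),\qquad B_k=\sum_{i\in I\setminus\{k\}}\ell_{ik}\ell_{ik}',\qquad r_k=M_ky_k-A_k\hat b^{(-k)}.$$
The corrected estimator is
$$\hat\Omega=\frac1N\sum_{i\in I}(\psi_i-\bar\psi_I)^2-\frac1N\sum_ky_k'B_kr_k .$$
With $z_{\alpha/2}$ the upper $\alpha/2$ normal quantile, the confidence interval is
$$\hat\beta\pm z_{\alpha/2}\sqrt{\max(\hat\Omega,0)/N}. \tag{2.2}$$
The set $I$ enters only the variance estimator. No unit is trimmed from $\hat\beta$.

## 3 Identification and Rate of Convergence

### 3.1 Basic assumptions

Let $e_i=\{j(i,t):t\in[T]\}$ be the set of groups visited by unit $i$. The unit is a *mover* if $|e_i|\ge2$. Write
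$$\Delta_i(\theta)=\max_{j,k\in e_i}\|\theta_j-\theta_k\|.$$

Consider a set $\mathcal M$ of movers and the set $\mathcal J$ of groups that they visit. Let $d_j$ be the number of movers in $\mathcal M$ that visit $j$. For $S\subset\mathcal J$, let $\operatorname{vol}S=\sum_{j\in S}d_j$, and let $\partial S$ be the set of movers in $\mathcal M$ that visit both $S$ and $\mathcal J\setminus S$. We call $\mathcal M$ a *$(\phi,d)$-market* if $d_j\ge d$ for all $j\in\mathcal J$ and
$$|\partial S|\ge\phi\min\{\operatorname{vol}S,\operatorname{vol}(\mathcal J\setminus S)\}\qquad\text{for all }S\subset\mathcal J. \tag{3.1}$$
The constants $L\ge1$ and $\phi\in(0,1]$ are fixed throughout.

**Assumption 3.1.** (i) The vectors $(x_i,\beta_i,u_i)$ are independent across $i$.

(ii) Each $x_i$ has a density on $\mathbb R^{TK_x}$ bounded by $L$, and $E\exp(\|x_i\|^2/L)\le L$.

(iii) $E(u_i\mid x_i,\beta_i)=0$ and $E(\|u_i\|^2\mid x_i,\beta_i)\le L$.

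**Assumption 3.2.** The movers can be partitioned into $(\phi,d)$-markets.

Assumption 3.1 requires continuous, strictly exogenous regressors. It does not restrict the dependence between $a_i$ and $x_i$, and the distribution of $x_i$ may depend on $b$. Regressors and errors may be serially correlated.

Assumption 3.2 involves only the observed assignment. Condition (3.1) bounds the Cheeger constant of each market from below. Markets may share groups, and there is no upper bound on group sizes or restriction on the number of non-movers. For example, a long chain of markets is allowed, although the Cheeger constant of the entire network then tends to zero.

**Remark 3.1 (Two examples).** A balanced panel with time effects is a single $(2/T,N)$-market. For a sparse example, take a $d$-regular expander graph on the groups (Hoory, Linial and Wigderson, 2006). Assign to each edge a mover who spends $T-1$ periods at one end and one period at the other. Then $J=2N/d$, and each mover reveals only one linear combination of the relevant $b_j-b_k$. If the graph has no short cycles, no small set of movers identifies any vector $b_j-b_k$.

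### 3.2 Identification of the average slope

A linear function of $(a,b)$ is *identified* if, given the regressors, it is determined by the $NT$ values $z_{it}'(a_i+b_{j(i,t)})$.

Form the bipartite multigraph whose vertices are the units and groups, with one edge for each observation. Call two vertices *linked* if they coincide or lie in a subgraph that has $K$ edge-disjoint spanning trees.

**Theorem 3.1.** *Suppose that Assumption 3.1(i)–(ii) holds. Being linked is an equivalence relation. Call an equivalence class balanced if the number of observations on its units equals the number of observations at its groups. If every class is balanced, then $\bar\beta$ is almost surely identified. Otherwise, it is almost surely not identified.*

The role of spanning trees comes from rigidity theory (Tay, 1984; Whiteley, 1988). The balance condition describes when the average is identified even if some of its terms are not. The theorem also explains why a mobility condition is needed. A nonempty group with fewer than $K$ observations is an unbalanced class by itself, even in a connected network.

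### 3.3 Rate of convergence

The next theorem takes the place of a lower bound on the eigenvalues of $W$.

**Theorem 3.2.** *Let $T\ge K_x+2$ and $q\ge1$, and suppose that Assumption 3.1(i)–(ii) holds. There are constants $d_*$ and $C$, depending only on $(K_x,T,L,\phi,q)$, with the following property. In every $(\phi,d)$-market $\mathcal M$ with $d\ge d_*$, there are functions $H_j\ge1$ of the regressors such that $\max_jEH_j^q\le C$ and, almost surely,*
$$\min_{m\in\mathbb R^K}\sum_{j\in\mathcal J}\frac{d_j\|\theta_j-m\|^2}{H_j}\le\sum_{i\in\mathcal M}\|A_i\theta\|^2\qquad\text{for all }\theta. \tag{3.2}$$

The largest $H_j$ may diverge, but each $H_j$ has bounded moments. In this sense, collinearity remains local. For two groups in the same market, (3.2) bounds the conditional variance of $c'(\hat b_j-\hat b_k)$ by $L(H_j/d_j+H_k/d_k)$ under Assumption 3.1.

In the rest of the paper, $d_0$ is a sufficiently large constant depending only on $(K_x,T,L,\phi)$.

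**Theorem 3.3.** *(i) Suppose that $T\ge K_x+3$ and that Assumptions 3.1–3.2 hold with $d\ge d_0$. Then, for all $N$ and $J$,*
$$E(\hat\beta-\bar\beta)=0,\qquad E(\hat\beta-\bar\beta)^2\le C/N,$$
*where $C$ depends only on $(K_x,T,L,\phi)$. If $\max_i\operatorname{Var}(\beta_i)\le L$, the same conclusions hold with $\beta^0$ in place of $\bar\beta$.*

*(ii) Suppose that $T\le K_x+2$ and that all regressors and errors are independent standard normal variables. For every sequence of assignments, every sequence of estimators $\tilde\beta$, and every $M<\infty$,*
$$\sup_{a,b}P\big(\sqrt N|\tilde\beta-\bar\beta|>M\big)\to1,$$
*where the supremum is over nonrandom coefficients.*

**Remark 3.2 (Number of periods).** Lu and Su (2025) assume that the squared norms of the inverse within-unit Gram matrices have a stochastically bounded average. For independent standard normal regressors, this means $T\ge K_x+5$. Under our distributional conditions, $T\ge K_x+3$ suffices.

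**Remark 3.3 (Method of proof).** We remove sets of groups that violate a local nondegeneracy condition, and enlarge the removed set until the remainder is well connected. The components of the removed set have exponentially decaying size distributions. A determinant bound then shows that their near-singularity is too mild to offset their rarity. Similar ideas appear in the removal of atypical vertices by Feige and Ofek (2005), the small-component argument of Beck (1991), expander pruning (Saranurak and Wang, 2019), and the fractional moment method of Aizenman and Molchanov (1993).

## 4 Asymptotic Normality and Inference

Let $\Sigma_i=E(u_iu_i'\mid x_i,\beta_i)$. We add the following condition.

**Assumption 4.1.** For all $i$, we have $E(\|u_i\|^4\mid x_i,\beta_i)\le L$, $\Sigma_i\succeq I_T/L$, $E\beta_i^4\le L$, and $\Delta_i(b)\le L$.

Define
$$\Omega_1=\frac1N\sum_iw_i'\Sigma_iw_i,\qquad \Omega_2=\frac1N\sum_i\operatorname{Var}(\beta_i),\qquad \Omega_3=\frac1N\sum_i(E\beta_i-\beta^0)^2 .$$
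The central limit theorem uses a Lindeberg-type condition on the observable weights:
$$\frac1N\sum_i\|w_i\|^2\,\mathbf 1\{\|w_i\|^2>\sqrt N\}\overset p\to0. \tag{4.1}$$

**Theorem 4.1.** *Suppose that $T\ge K_x+3$ and that Assumptions 3.1, 3.2 and 4.1 hold with $d\ge d_0$.*

*(i) If no group belongs to two markets, and in particular if there is a single market, then (4.1) holds.*

*(ii) If (4.1) holds, then $\Omega_1+\Omega_1^{-1}=O_p(1)$ and*
$$\frac{\sqrt N(\hat\beta-\bar\beta)}{\sqrt{\Omega_1}}\overset d\to N(0,1),\qquad \frac{\sqrt N(\hat\beta-\beta^0)}{\sqrt{\Omega_1+\Omega_2}}\overset d\to N(0,1).$$

**Remark 4.1 (Overlapping markets).** If markets share groups, one can fit a separate coefficient vector for each group in each market. The model remains correct, the targets are unchanged, and part (i) applies. Hence (4.1) can always be secured under Assumption 3.2.

**Theorem 4.2.** *Under the conditions of Theorem 4.1(ii),*
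$$\hat\Omega=\Omega_1+\Omega_2+\Omega_3+o_p(1),\qquad \hat\Omega^{\rm JK}\ge\hat\Omega-o_p(1).$$
*The interval (2.2) has length $O_p(N^{-1/2})$ and asymptotic coverage at least $1-\alpha$ for each of $\bar\beta$ and $\beta^0$. Its coverage of $\beta^0$ tends to $1-\alpha$ if $\Omega_3\to0$.*

The term $\Omega_3$ is the usual excess when the variance of an average is estimated from observations with unequal means. It vanishes when $E\beta_i$ is constant, as in Lu and Su (2025). The theorem also shows that their uncorrected jackknife retains at least nominal coverage, in line with the upward bias found by Efron and Stein (1981).

## 5 Conclusion

Mean group estimation does not need either dimension of a panel to be long. With $K_x+3$ observations per unit and a sufficiently large constant number of movers per group in well-connected markets, least squares estimates the average of two-way correlated slopes at the parametric rate.

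Two questions remain open. First, our proof gives a conservative $d_0$, so it does not say how many movers suffice in a particular application. Second, we do not know whether Assumption 3.2 can be replaced by a bound on leverages in the intercept-only regression.

## Appendix A. Proofs of the Main Results

Constants $C$ depend only on $(K_x,T,L,\phi)$ and, where relevant, $q$. Let $\mathcal F$ be generated by $(x_i,\beta_i)_{i\in[N]}$. Define
$$p_i(\theta)=\frac{\|A_i\theta\|}{\|Z_i\|},\qquad G_i=1+\|Z_i\|\|Z_i^+\|,\qquad Z_*=\max_i\|Z_i\|=O_p(\sqrt{\log N}).$$
When $T\ge K$, the matrix $Z_i$ almost surely has full column rank. Then $A_i$ and $g_i'$ annihilate every $\theta$ that is constant on $e_i$. The function $p_i$ is a seminorm, and
$$p_i(\theta)\le\min\Big\{\|A_i\theta\|,\ \Delta_i(\theta),\ \max_{j\in e_i}\|\theta_j\|\Big\},\qquad |g_i'\theta|\le G_i\Delta_i(\theta),\qquad \|Z_i^{+\prime}c\|\le G_i. \tag{A.1}$$

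We use three lemmas, proved in Appendix B under Assumption 3.1(i)–(ii). The last two concern a single $(\phi,d)$-market, with $T\ge K+1$.

**Lemma A.1.** *(i) If $T\ge K+1$ and $\theta$ is nonrandom with $\Delta_i(\theta)>0$, then $P(p_i(\theta)\le\varepsilon\Delta_i(\theta))\le C_0\varepsilon^{1/(2K)}$ for all $\varepsilon>0$.*

*(ii) If $T\ge K+2$, then $EG_i^{5/2}\le C$.*

**Lemma A.2.** *There are constants $\kappa,C>0$ such that, for all sufficiently large $d$, the regressors determine a partition of $\mathcal J$ into a nonempty set $\Gamma$ and further sets, called cells, with the following properties.*

*(i) No mover visits two cells.*

*(ii) For every $\theta$, there is $m\in\mathbb R^K$ such that $\sum_{j\in\Gamma}d_j\|\theta_j-m\|^2\le C\sum_{i\in\mathcal M}p_i(\theta)^2$.*

*(iii) All cells belong to a nonrandom family $\mathcal R$ of proper subsets of $\mathcal J$, and*
$$P(R\text{ is a cell})\le e^{-\kappa\operatorname{vol}R},\qquad \max_j\sum_{R\in\mathcal R:\,j\in R}e^{-\kappa\operatorname{vol}R/8}\le2 .$$

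**Lemma A.3.** *For a nonempty proper subset $R\subset\mathcal J$, let $\sigma_R^2$ be the minimum of $\sum_{i\in\mathcal M}p_i(\theta)^2$ over unit vectors $\theta$ that vanish outside $R$. For every $q\ge1$, there is $C_1$ such that $E\sigma_R^{-4q}\le C_1^{|R|}$ for all sufficiently large $d$ and all such $R$.*

### A.1 Proof of Theorem 3.1

In this proof, index coefficients by the vertices $v$ of the bipartite graph, with $\theta_v=a_i$ for a unit and $\theta_v=-b_j$ for a group. An edge $e=(i,j)$ supplies the row $\theta\mapsto z_e'\nabla_e\theta$, where $\nabla_e\theta=\theta_i-\theta_j$.

For Lebesgue almost all $(z_e)$, a set of such rows is linearly independent if and only if its edges form a union of $K$ forests (Whiteley, 1988). Rescaling rows shows that this also holds for almost all $z_e=(1,x_e')'$. Moreover, an edge set is a union of $K$ forests if and only if every nonempty subset spanning $n$ vertices has at most $K(n-1)$ edges (Nash-Williams, 1964).

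We claim that, almost surely, the vector $\theta_v-\theta_{v'}$ is identified if and only if $v$ and $v'$ are linked. Indeed, $K$ disjoint spanning trees on $n$ vertices supply $K(n-1)$ independent rows, which span all differences among those vertices.

Conversely, suppose that $\theta_v-\theta_{v'}$ is identified, and add an edge $vv'$ with a generic vector. This edge lies in a minimal dependent set. By the two results above, that set has $K(n-1)+1$ edges on its $n$ vertices. Removing the added edge leaves $K$ spanning trees. This proves the claim, which implies that being linked is an equivalence relation.

Now write
$$NT\bar\beta=\sum_ec'\nabla_e\theta=\sum_v\omega_vc'\theta_v,$$
where $\omega_v$ is the degree of a unit or minus the degree of a group. A class is balanced exactly when its $\omega_v$ sum to zero. If all classes are balanced, $\bar\beta$ is a combination of differences within classes and is identified.

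Identification is a comparison of the ranks of two polynomial matrices, so it holds almost everywhere or fails almost everywhere. Suppose that it holds. Choose a regressor value at which the rank is maximal and the claim is valid. Using a fixed basis of rows near this value, we obtain smooth functions $\lambda_e(x)$ such that
$$\sum_e\lambda_e(x)z_e'\nabla_e\theta=\sum_v\omega_vc'\theta_v\qquad\text{for all }\theta .$$
Differentiate with respect to $x_e$. If $\lambda_e(x)\ne0$, every slope coordinate of $\nabla_e\theta$ lies in the row space. Together with row $e$, this identifies $\nabla_e\theta$, so the ends of $e$ are linked. Now set $\theta_v=c$ on one class and zero elsewhere. The left side vanishes, and hence the class is balanced. ∎

### A.2 Proof of Theorem 3.2

Subtract from $\theta$ the vector $m$ of Lemma A.2(ii). For a cell $R$, let $\theta_R$ agree with $\theta$ on $R$ and vanish elsewhere. If mover $i$ visits $R$, then Lemma A.2(i) and (A.1) give
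$$p_i(\theta_R)\le p_i(\theta)+\max_{j\in e_i\cap\Gamma}\|\theta_j\|,$$
where an empty maximum is zero. Each mover visits at most one cell, so
$$\sum_R\sigma_R^2\|\theta_R\|^2\le2\sum_ip_i(\theta)^2+2\sum_{j\in\Gamma}d_j\|\theta_j\|^2\le C\sum_ip_i(\theta)^2 .$$
Thus (3.2) holds, at this value of $m$, with $H_j=C$ for $j\in\Gamma$ and $H_j=C(1+\sigma_R^{-2}\operatorname{vol}R)$ for $j$ in a cell $R$.

By Cauchy–Schwarz and Lemmas A.2(iii) and A.3,
$$EH_j^q\le C+C\sum_{R\in\mathcal R:\,j\in R}(\operatorname{vol}R)^q\,C_1^{|R|/2}\,e^{-\kappa\operatorname{vol}R/2}.$$
Since $|R|\le\operatorname{vol}R/d$, we have $C_1^{|R|/2}\le e^{\kappa\operatorname{vol}R/4}$ for large $d$. Also $(\operatorname{vol}R)^q\le Ce^{\kappa\operatorname{vol}R/8}$. The sum is therefore bounded by Lemma A.2(iii). ∎

We record a consequence. Under Assumption 3.2 with $d\ge d_0$, there is a random $\Lambda\ge1$ such that
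$$\Lambda=O_p(N^{0.01}),\qquad \sum_k\Delta_k(\theta)^2\le\Lambda\,\theta'W_{-i}\theta\le\Lambda\,\theta'W\theta\quad\text{for all }i,\theta. \tag{A.2}$$
To see this, note that in each market $\sum_k\Delta_k(\theta)^2\le4\sum_jd_j\|\theta_j-m\|^2$. If $\phi d\ge2$, deleting one mover leaves a $(\phi/2,d-1)$-market on the same groups and at most halves each degree. Apply Theorem 3.2 with $q=200$ to every market, both intact and with each mover deleted. Let $\Lambda$ be eight times the largest of the resulting $O(N^2)$ weights, or one if there are no movers. Then $E\Lambda^{200}\le CN^2$, which gives (A.2).

### A.3 Proof of Theorem 3.3

(i) For a mover $i$, let $\bar H_i=\sum_{j\in e_i}H_j$, using the weights of its market. Summing (3.2) over markets gives
$$\sum_{\text{movers}}\Delta_i(\theta)^2/\bar H_i\le4\theta'W\theta .$$
Non-movers have $g_i=0$. By (A.1) and Cauchy–Schwarz,
$$(g'\theta)^2\le4\Big(\sum_{\text{movers}}G_i^2\bar H_i\Big)\theta'W\theta .$$
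Hence $g$ is orthogonal to the kernel of $W$, so $Wh=g$. Taking $\theta=h$ gives $h'Wh\le4\sum G_i^2\bar H_i$. Hölder's inequality with exponents $5/4$ and $5$, together with Lemma A.1(ii), yields
$$E\,h'Wh\le CN,\qquad E\sum_i\|w_i\|^2\le\sum_iEG_i^2+E\,h'Wh\le CN. \tag{A.3}$$
Substituting (1.1) into (2.1) and using $Wh=g$ gives
$$\hat\beta-\bar\beta=\frac1N\sum_iw_i'u_i. \tag{A.4}$$
Given $\mathcal F$, this has mean zero and variance at most $LN^{-2}\sum_i\|w_i\|^2$. The first assertions follow. Those for $\beta^0$ follow from $\operatorname{Var}(\bar\beta)\le L/N$.

(ii) Set $b=0$ and give the $a_i$ independent $N(0,s^2I_K)$ priors, independent of the regressors and errors. The posterior of $\sqrt N\bar\beta$ is normal with variance
$$V_s=\frac1N\sum_ic'(Z_i'Z_i+s^{-2}I_K)^{-1}c .$$
The Bayes probability of $\sqrt N|\tilde\beta-\bar\beta|\le M$ is therefore at most $E\min(1,M/\sqrt{V_s})$.

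Let $s\to\infty$. If $T<K$, then $c$ is almost surely outside the row space of $Z_i$, so $V_s\to\infty$. Otherwise, $V_s$ increases to an average of $N$ independent variables distributed as $1/\chi^2_{T-K_x}$. These have infinite mean because $T-K_x\le2$, so their average diverges as $N\to\infty$. The result follows. ∎

### A.4 Proof of Theorem 4.1

(i) We test the equation $Wh=g$ against a logarithmic cutoff of $h$, as in Caccioppoli's inequality.

The markets have disjoint sets of groups. We may therefore center $h$ in each market as in Lemma A.2(ii) without changing any $A_ih$. Let $\Gamma$ be the union of the sets in that lemma. By (3.2) and (A.3),
$$\sum_{j\in\Gamma}d_j\|h_j\|^2=O_p(N),\qquad \sum_jd_j\|h_j\|^2=O_p(N^{1.01}).$$

Partition the movers into *batches*. The movers visiting a given cell form one batch, and each remaining mover forms its own. By Lemma A.2(iii), a given group lies in a cell of volume above $v$ with probability at most $2e^{-\kappa v/2}$. Thus, with probability tending to one, every batch $Q$ has $|Q|\le C\log N$. Define $m_Q\ge0$ by
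$$m_Q^2=\frac1{|Q|}\sum_{i\in Q}\Big(\|A_ih\|^2+\sum_{j\in e_i\cap\Gamma}\|h_j\|^2\Big).$$
Then $\sum_Q|Q|m_Q^2=O_p(N)$.

Let $\chi(s)$ equal zero for $s\le N^{1/20}$, equal one for $s\ge N^{1/10}$, and be linear in $\log s$ in between. Set $\chi_j=\chi(\|h_j\|)$ for $j\in\Gamma$, and $\chi_j=\chi(m_Q)$ for $j$ in the cell of batch $Q$. Put $h^\chi=(\chi_jh_j)_j$. For $i\in Q$,
$$\|A_ih^\chi-\chi(m_Q)A_ih\|^2\le\frac{400Z_*^2}{\log^2N}\sum_{j\in e_i\cap\Gamma}\|h_j\|^2\log^2\frac{\|h_j\|}{m_Q},$$
where terms with $h_j=0$ are zero. Since $\|h_j\|\le|Q|^{1/2}m_Q$, each term in the sum is at most $m_Q^2+\|h_j\|^2\log^2|Q|$. The sum of the left side over all movers is consequently
$$O_p\big(N(\log\log N)^2/\log N\big)=o_p(N).$$
By Cauchy–Schwarz and (A.3),
$$\sum_Q\chi(m_Q)\sum_{i\in Q}\|A_ih\|^2=h'Wh^\chi+o_p(N)=g'h^\chi+o_p(N). \tag{A.5}$$

The number of movers visiting a group with $\chi_j>0$ is at most
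$$N^{-0.1}\Big(\sum_{j\in\Gamma}d_j\|h_j\|^2+\sum_Q|Q|m_Q^2\Big)=O_p(N^{0.9}).$$
By Hölder's inequality and Lemma A.1(ii), the sum of $G_i^2$ over these movers is $O_p(N^{0.98})$. Hence (A.1) gives $|g'h^\chi|=O_p(N^{0.49}N^{0.505})=o_p(N)$. The left side of (A.5) is therefore $o_p(N)$.

If $i\in Q$ and $\chi(m_Q)<1$, then $\|A_ih\|^2\le|Q|N^{0.2}$. With probability tending to one, this is below $\sqrt N/2$ for all batches. Thus
$$\sum_i\|A_ih\|^2\,\mathbf 1\{\|A_ih\|^2>\sqrt N/2\}=o_p(N).$$
Lemma A.1(ii) gives the same conclusion with $G_i^2$ in place of $\|A_ih\|^2$. Since $\|w_i\|^2\le G_i^2+\|A_ih\|^2$, condition (4.1) follows.

(ii) By (A.3), $\Omega_1=O_p(1)$. Since $Z_i'w_i=c$, we have $\|w_i\|\ge\|Z_i\|^{-1}$, so $\Omega_1^{-1}\le LN^{-1}\sum_i\|Z_i\|^2=O_p(1)$.

Condition (4.1) implies $\max_i\|w_i\|^2=o_p(N)$. By (A.4) and Lyapunov's theorem, the conditional law of $\sqrt N(\hat\beta-\bar\beta)/\sqrt{\Omega_1}$ given $\mathcal F$ converges to $N(0,1)$ in probability. This proves the first limit.

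For the second, let $\eta_i=\beta_i-E\beta_i$ and $S_N=N^{-1/2}\sum_i\eta_i$. Pass to a subsequence along which $\Omega_2\to v$ and $(S_N,\Omega_1)\overset d\to(S,V)$. Then $S\sim N(0,v)$ and $V>0$. Given the conditional limit just proved, it suffices to show that $S$ and $V$ are independent.

Fix $s\in\mathbb R$, and let $\eta_i^*$ be the centered version of $\eta_i\mathbf 1\{|\eta_i|\le N^{1/8}\}$. Tilt the law of $(x_i,\beta_i)$ by the density $1+s\eta_i^*/\sqrt N$. This density lies in $[1-\pi,1+\pi]$, where $\pi=2|s|N^{-3/8}$. A tilted sample can therefore be obtained by redrawing the units in a random set $\mathcal I$. This set is independent of the original sample and contains each unit with probability $\pi$. For large $N$, the tilted regressors satisfy Assumption 3.1(ii) with $2L$ in place of $L$, and we choose $d_0$ to cover this case.

Mark quantities from the tilted sample with a tilde. We have
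$$\tilde W(\tilde h-h)=\sum_{i\in\mathcal I}\big[\tilde g_i-g_i-(\tilde A_i'\tilde A_i-A_i'A_i)h\big].$$
Multiply by $(\tilde h-h)'$ and apply (A.1)–(A.2) to bound $\sum_i\|\tilde A_i(\tilde h-h)\|^2$. The other terms of $\tilde w_i-w_i$ vanish outside $\mathcal I$. Hence
$$\sum_i\|\tilde w_i-w_i\|^2\le C\tilde\Lambda\sum_{i\in\mathcal I}\big[G_i^2+\tilde G_i^2+(Z_*^4+\tilde Z_*^4)\Delta_i(h)^2\big].$$
Since $|\mathcal I|=O_p(N^{5/8})$, Hölder's inequality gives $\sum_{\mathcal I}(G_i^2+\tilde G_i^2)=O_p(N^{0.925})$. Independence of $\mathcal I$ gives
$$\sum_{\mathcal I}\Delta_i(h)^2=O_p(\pi N^{1.01}),\qquad \sum_{\mathcal I}\|w_i\|^2=O_p(\pi N).$$
Thus $\sum_i\|\tilde w_i-w_i\|^2=o_p(N)$. The matrices $\Sigma_i$ are bounded and unchanged outside $\mathcal I$, so $\tilde\Omega_1-\Omega_1=o_p(1)$.

The likelihood ratio of the tilted sample is
$$\prod_i(1+s\eta_i^*/\sqrt N)=\exp\{sS_N-s^2v/2+o_p(1)\},$$
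and its second moment is bounded. For every bounded Lipschitz function $f$, it follows that
$$E\big[f(V)e^{sS-s^2v/2}\big]=\lim Ef(\tilde\Omega_1)=Ef(V).$$
This holds for all $s$. By uniqueness of Laplace transforms, $S$ and $V$ are independent. ∎

### A.5 Proof of Theorem 4.2

*Step 1: the pseudo-values.* The normal equations give $W(\hat b-\hat b^{(-i)})=A_i'r_i$. Hence, by (2.1),
$$\psi_i=c'Z_i^+y_i+g_i'\hat b^{(-i)}+h'A_i'r_i .$$
Let $\delta_i=W_{-i}^+\sum_{k\ne i}A_k'u_k$. By (A.2), every $A_k$ and $g_k'$ annihilates the kernel of $W_{-i}$. We may therefore replace $\hat b^{(-i)}$ by $b+\delta_i$. This gives $r_i=M_iu_i-A_i\delta_i$ and
$$\psi_i=\beta_i+\xi_i+\nu_i,\qquad \xi_i=w_i'u_i,\qquad \nu_i=(g_i-A_i'A_ih)'\delta_i=\sum_{k\ne i}\ell_{ik}'u_k .$$
Since $\nu_i=T^{-1}\sum_tc'(\delta_i)_{j(i,t)}-w_i'D_i\delta_i$ and $Z_i'w_i=c$,
$$|\nu_i|\le(1+Z_*\|w_i\|)\Delta_i(\delta_i). \tag{A.6}$$

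*Step 2: matrix bounds.* Let $u$ stack the $u_i$. Write $(\nu_i)_{i\in I}=\mathbf Pu$ and $(r_k)_{k\in[N]}=\mathbf Ru$. The following inequalities hold for every value of $u$.

Put $\delta=W^+\sum_kA_k'u_k$ and $\hat u_i=M_iu_i-A_i\delta$. Each of $\delta'W\delta$, $\delta_i'W_{-i}\delta_i$ and $\sum_i\|\hat u_i\|^2$ is at most $\|u\|^2$. Also $W_{-i}(\delta-\delta_i)=A_i'\hat u_i$, so (A.2) gives $\Delta_i(\delta-\delta_i)\le\Lambda Z_*\|\hat u_i\|$. Therefore
$$\Delta_i(\delta_i)^2\le\Lambda\|u\|^2,\qquad \sum_i\Delta_i(\delta_i)^2\le4\Lambda^2Z_*^2\|u\|^2 .$$
Combining these with (A.3), (A.6) and the definition of $I$ yields
$$\|\mathbf P\|^2=O_p(N^{1.05}),\qquad \|\mathbf P\|_{\rm sp}^2=O_p(N^{0.55}),\qquad \|\mathbf R\|_{\rm sp}^2=O_p(N^{0.05}).$$
The $B_k$ are the diagonal blocks of $\mathbf P'\mathbf P$. Hence $\sum_k\|B_k\|^2\le\|\mathbf P'\mathbf P\|^2=O_p(N^{1.6})$.

*Step 3: concentration.* Conditional independence and bounded fourth moments imply $\operatorname{Var}(u'\mathbf Qu\mid\mathcal F)\le C\|\mathbf Q\|^2$ for every $\mathcal F$-measurable matrix $\mathbf Q$. Let $\bar\beta_I$ be the mean of $\beta_i$ over $I$, and set $\Omega_4=N^{-1}\sum_k\operatorname{tr}(B_k\Sigma_k)\ge0$. Step 2 gives the following conditional moments.

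| Statistic | Mean given $\mathcal F$ | Variance given $\mathcal F$ |
|---|---|---|
| $\sum_I\xi_i^2$ | $N\Omega_1+o_p(N)$, by (4.1) | $O_p(N^{1.5})$ |
| $\sum_I\nu_i^2$ | $N\Omega_4$ | $O_p(N^{1.6})$ |
| $\sum_I\xi_i\nu_i$ | $0$ | $O_p(N^{1.55})$ |
| $\sum_I(\xi_i+\nu_i)$ | $0$ | $O_p(N^{1.55})$ |
| $\sum_I(\beta_i-\bar\beta_I)(\xi_i+\nu_i)$ | $0$ | $O_p(N^{1.55})$ |
| $\sum_ky_k'B_kr_k$ | $N\Omega_4$ | $O_p(N^{1.7})$ |

The third row uses that $\nu_i$ does not involve $u_i$. For the last row, $B_k=M_kB_kM_k$ implies $y_k'B_k=(A_kb+u_k)'B_k$. Moreover, $\|A_kb\|\le LZ_*$, and $r_k-M_ku_k$ does not involve $u_k$. All variances in the table are $o_p(N^2)$.

By (A.3), only $O_p(\sqrt N)$ units lie outside $I$. The fourth moment bound on $\beta_i$ and the law of large numbers then give
$$\frac1N\sum_I(\beta_i-\bar\beta_I)^2=\Omega_2+\Omega_3+o_p(1).$$
Consequently,
$$\frac1N\sum_I(\psi_i-\bar\psi_I)^2=\Omega_1+\Omega_2+\Omega_3+\Omega_4+o_p(1).$$
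The left side is at most $\hat\Omega^{\rm JK}$, and the correction in $\hat\Omega$ removes $\Omega_4+o_p(1)$. The claims about (2.2) now follow from Theorem 4.1(ii). ∎

## Appendix B. Proofs of the Technical Lemmas

### B.1 Proof of Lemma A.1

(i) Normalize $\theta_{j(i,1)}=0$ and $\Delta_i(\theta)=1$. The vectors $(\theta_{j(i,t)})_{t\in[T]}$ then range over a compact set. Consider
$$P_\theta(x_i)=\det\big([Z_i,D_i\theta]'[Z_i,D_i\theta]\big)=\|A_i\theta\|^2\det(Z_i'Z_i),$$
which is a nonnegative polynomial of degree at most $2K$.

This polynomial is not zero. Choose periods $t,t'$ with $\theta_{j(i,t)}\ne\theta_{j(i,t')}$. Give them a common regressor value for which $z'(\theta_{j(i,t)}-\theta_{j(i,t')})\ne0$. Since $T-1\ge K$, the other rows can be chosen so that $Z_i$ has full rank. Then $D_i\theta$ is outside the column space of $Z_i$. By compactness, the integral of $P_\theta$ over the unit ball is bounded away from zero.

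Carbery and Wright (2001) show that, for a polynomial $P$ of degree at most $k$ and the uniform probability measure $\mu$ on a ball,
$$\mu(|P|\le s)\le Ck\Big(s\Big/\int|P|\,d\mu\Big)^{1/k}.$$
Apply this on the ball of radius $\rho\ge1$, and use $P_\theta\le p_i(\theta)^2\|Z_i\|^{2K+2}$. Assumption 3.1(ii) gives
$$P(p_i(\theta)\le\varepsilon)\le Le^{-\rho^2/L}+C\rho^C\varepsilon^{1/K}.$$
For $\varepsilon<1$, take $\rho^2=1+L\log(1/\varepsilon)$.

(ii) Let $s_k$ be the distance from the $k$th nonconstant column of $Z_i$ to the span of the other columns. This span has codimension at least $T-K+1\ge3$. Integrating the bounded density over a ball of radius $\rho\ge1$ gives
$$P(s_k\le\varepsilon)\le Le^{-\rho^2/L}+C\rho^C\varepsilon^3 .$$
Hence $P(s_k\le\varepsilon)\le C\varepsilon^{2.9}$.

For $v=(v_0,\dots,v_{K_x})'$, we have $|v_k|\le\|Z_iv\|/s_k$ for $k\ge1$, and $|v_0|\le\|Z_iv\|+\|Z_i\|\sum_{k\ge1}|v_k|$. Thus $G_i\le C\|Z_i\|^2(1+\max_ks_k^{-1})$. All moments of $\|Z_i\|$ are bounded, so Hölder's inequality completes the proof. ∎

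### B.2 Proof of Lemma A.2

Call two groups adjacent if a mover visits both. Connectedness refers to this relation. Set
$$\gamma=\frac{\phi^2}{144K},\qquad \rho=\sqrt{6/\gamma},\qquad \omega=\frac{\gamma}{384}.$$
Choose $\varepsilon\in(0,1/8]$ such that $2C_0(4\varepsilon)^{1/(2K)}\le\omega$, and put $\tau=\gamma\varepsilon^2/6$. Let $\mathcal N$ be a finite $\varepsilon$-net of the ball of radius $\rho$ in $\mathbb R^K$. None of these choices depends on $d$. All selections among finitely many sets below are made in a fixed order.

*Step 1: defective sets.* For $\vartheta\in\mathcal N^S$, extended by zero outside $S$, define
$$F_i(\vartheta)=\mathbf 1\{\Delta_i(\vartheta)\ge1/2,\ p_i(\vartheta)\le2\varepsilon\},\qquad V(\vartheta)=\operatorname{vol}\{j:\|\vartheta_j\|\ge1/4\}.$$
A mover with $F_i(\vartheta)=1$ visits a group with $\|\vartheta_j\|\ge1/4$. By Lemma A.1(i),
$$\sum_iEF_i(\vartheta)\le\omega V(\vartheta)/2.$$
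Call a nonempty connected set $S$ *defective* if some $\vartheta\in\mathcal N^S$ violates
$$\sum_iF_i(\vartheta)\le\omega V(\vartheta)+\tau\operatorname{vol}S. \tag{B.1}$$

Fix disjoint sets $S_1,\dots,S_r$ with union $U$, and vectors $\vartheta^k\in\mathcal N^{S_k}$. The variables $Y_i=T^{-1}\sum_kF_i(\vartheta^k)$ are independent. They lie in $[0,1]$ because a mover visits at most $T$ sets. Since $e^y\le1+2y$ on $[0,1]$,
$$E\exp\Big(\sum_iY_i\Big)\le\exp\Big(\frac\omega T\sum_kV(\vartheta^k)\Big).$$
The probability that all $\vartheta^k$ violate (B.1) is thus at most $\exp(-\tau\operatorname{vol}U/T)$.

A partition of $U$ into connected sets is determined by the parent map of a rooted spanning forest. There are at most $\prod_{j\in U}Td_j$ such maps. Hence, for large $d$,
$$P(U\text{ is a disjoint union of defective sets})\le\prod_{j\in U}Td_j|\mathcal N|e^{-\tau d_j/T}\le e^{-\tau\operatorname{vol}U/(2T)}. \tag{B.2}$$

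Let $\mathcal B_0$ be the union of a maximal family of disjoint defective sets. No set disjoint from $\mathcal B_0$ is defective. Both sides of (B.1) are additive over the components of $S$. Therefore (B.1) holds for every $S\subset\mathcal J\setminus\mathcal B_0$ and every $\vartheta\in\mathcal N^S$.

*Step 2: construction of the cells.* Fix $j_0\in\mathcal J$. If $\operatorname{vol}\mathcal B_0\ge\phi\operatorname{vol}\mathcal J/24$, take $\Gamma=\{j_0\}$ and the single cell $\mathcal J\setminus\{j_0\}$. Properties (i) and (ii) are then immediate.

Otherwise, let $\mathcal B$ maximize
$$\Phi(B)=\phi\operatorname{vol}B/6-|\partial B|$$
over sets $B\supset\mathcal B_0$ with $\operatorname{vol}B\le3\operatorname{vol}\mathcal J/4$. The cells are the components of $\mathcal B$, and $\Gamma=\mathcal J\setminus\mathcal B$. Property (i) holds by construction.

The function $\Phi$ is additive over sets that share no mover. For a cell $R$, maximality therefore gives
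$$\Phi(R)\ge\Phi(R\cap\mathcal B_0)\ge-\operatorname{vol}(R\cap\mathcal B_0).$$
On the other hand, (3.1) gives $|\partial R|\ge\phi\operatorname{vol}R/3$. Hence
$$\operatorname{vol}(R\cap\mathcal B_0)\ge\phi\operatorname{vol}R/6. \tag{B.3}$$
Summing over cells shows that $\operatorname{vol}\mathcal B\le\operatorname{vol}\mathcal J/4$.

Call a mover *inner* if $e_i\subset\Gamma$. Let $S\subset\Gamma$ satisfy $\operatorname{vol}S\le\operatorname{vol}\mathcal J/2$. Then $\mathcal B\cup S$ is feasible. Every mover in $\partial(\mathcal B\cup S)$ either belongs to $\partial\mathcal B$ or is an inner mover in $\partial S$. By maximality,
$$\#\{\text{inner movers in }\partial S\}\ge\phi\operatorname{vol}S/6. \tag{B.4}$$

*Step 3: a Cheeger inequality on $\Gamma$.* Let $f:\Gamma\to\mathbb R$ have median zero under the weights $d_j$, and let $f_\pm$ be its positive and negative parts. Integrating (B.4) over the level sets of $f_\pm^2$ gives
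$$\frac\phi6\sum_\Gamma d_jf_{\pm,j}^2\le\sum_{\rm inner}\Delta_i(f_\pm^2)\le2\Big(\sum_{\rm inner}\Delta_i(f_\pm)^2\Big)^{1/2}\Big(\sum_\Gamma d_jf_{\pm,j}^2\Big)^{1/2}.$$
Also $\Delta_i(f)=\Delta_i(f_+)+\Delta_i(f_-)$. Subtract from $\theta$ the vector $m$ of its coordinatewise medians on $\Gamma$. Applying these relations to each coordinate yields
$$\sum_{\rm inner}\Delta_i(\theta)^2\ge\gamma\sum_\Gamma d_j\|\theta_j\|^2. \tag{B.5}$$

*Step 4: proof of (ii).* Let $v(s)=\operatorname{vol}\{j\in\Gamma:\|\theta_j\|\ge s\}$. For $s>0$, put
$$S=\{j\in\Gamma:\varepsilon s<\|\theta_j\|\le\rho s\},$$
and round $\theta/s$ on $S$ to some $\vartheta\in\mathcal N^S$. Then $V(\vartheta)\le v(s/8)$ and $\operatorname{vol}S\le v(\varepsilon s)$.

All but at most $v(\rho s)$ inner movers satisfy $\|\vartheta_j-\theta_j/s\|\le\varepsilon$ throughout $e_i$. For these movers, $\Delta_i(\theta)>s$ and $p_i(\theta)\le\varepsilon s$ together imply $F_i(\vartheta)=1$. Thus (B.1) gives
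$$\#\{\text{inner }i:\Delta_i(\theta)>s\}\le\#\{i:p_i(\theta)>\varepsilon s\}+v(\rho s)+\omega v(s/8)+\tau v(\varepsilon s).$$
Integrate against $2s\,ds$ to obtain
$$\sum_{\rm inner}\Delta_i(\theta)^2\le\varepsilon^{-2}\sum_ip_i(\theta)^2+(\rho^{-2}+64\omega+\tau\varepsilon^{-2})\sum_\Gamma d_j\|\theta_j\|^2 .$$
The coefficient in parentheses equals $\gamma/2$. Together with (B.5), this proves (ii).

*Step 5: proof of (iii).* Let $\mathcal R$ consist of the connected proper subsets of $\mathcal J$ and the set $\mathcal J\setminus\{j_0\}$. If $R$ is a cell, then some $U\subset R\cup\{j_0\}$ is a disjoint union of defective sets and satisfies $\operatorname{vol}U\ge\phi\operatorname{vol}R/24$. In the first case of Step 2, take $U=\mathcal B_0$. In the second, take $U=R\cap\mathcal B_0$ and use (B.3), noting that each defective set in the chosen family lies within one cell. By (B.2),
$$P(R\text{ is a cell})\le2^{|R|+1}\exp\{-\tau\phi\operatorname{vol}R/(48T)\}\le e^{-\kappa\operatorname{vol}R}$$
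for $\kappa=\tau\phi/(96T)$ and large $d$.

Finally, put $\lambda=\kappa/8$. Let $X_j^{(n)}$ be the sum of $e^{-\lambda\operatorname{vol}R}$ over sets $R$ that have a spanning tree rooted at $j$ of height at most $n$. Removing the root gives
$$X_j^{(n+1)}\le e^{-\lambda d_j}\prod_{k\text{ adjacent to }j}(1+X_k^{(n)}).$$
Group $j$ has at most $Td_j$ neighbors. If $Te^{-\lambda d/2}\le\lambda/2$, induction gives $X_j^{(n)}\le e^{-\lambda d_j/2}\le1$ for all $n$. The set $\mathcal J\setminus\{j_0\}$ contributes at most one more. ∎

### B.3 Proof of Lemma A.3

Set $s=1/(4K)$ and $r=\lceil4q/s\rceil$. We use the following theorem of Frank, Király and Kriesell (2003). Suppose that, for every partition of the vertices of a hypergraph into $n$ classes, at least $k(n-1)$ hyperedges meet two or more classes. Then there are $k$ disjoint families of hyperedges, each of which becomes a spanning tree when two suitable vertices are retained from each member.

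In a partition of $\mathcal J$ into $n\ge2$ classes, each class has at least $\phi d$ movers in its boundary. Each mover visits at most $T$ classes, so at least $n\phi d/T$ movers cross the partition. For $d\ge rKT/\phi$, we thus obtain $rK$ spanning trees that use disjoint sets of movers. Divide them into $r$ collections of $K$ trees.

Consider one collection. Merge all groups outside $R$ into one vertex, and delete edges from each tree to obtain a spanning tree of the merged graph. This leaves $n_R=K|R|$ movers. If mover $i$ supplies the edge $\{j,j'\}$ of the $k$th tree, let $f_i(\theta)$ be the $k$th coordinate of $\theta_j-\theta_{j'}$. Then $|f_i(\theta)|\le\Delta_i(\theta)$. On vectors that vanish outside $R$, the matrix with rows $f_i$ has determinant $\pm1$, because its blocks are reduced incidence matrices of trees.

Let $\zeta_i$ be independent uniform unit vectors in $\mathbb R^T$, independent of the regressors. Define the random linear functionals
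$$v_i(\theta)=\zeta_i'A_i\theta/\|Z_i\|.$$
Then $|v_i(\theta)|\le p_i(\theta)\le\|\theta\|$. Rotational invariance and Lemma A.1(i) give, for every fixed $\theta$,
$$E|v_i(\theta)|^{-s}\le C\Delta_i(\theta)^{-s}\le C|f_i(\theta)|^{-s}. \tag{B.6}$$

Let $\mathbf V$ be the $n_R\times n_R$ matrix with rows $v_i$, restricted to $R$. Given the other rows, $\det\mathbf V=v_i(\theta)$ for a fixed cofactor vector $\theta$. By (B.6), the expectation of $|\det\mathbf V|^{-s}$ is at most $C$ times the same expectation with row $v_i$ replaced by $f_i$. Replacing the rows one at a time yields
$$E|\det\mathbf V|^{-s}\le C^{n_R}.$$

Since $\|\mathbf V\|^2\le n_R$, the arithmetic–geometric mean inequality bounds the product of the $n_R-1$ largest squared singular values by $e$. Hence $\sigma_R\ge|\det\mathbf V|/\sqrt e$.

This holds for each of the $r$ collections, whose matrices are independent. Multiplying the $r$ inequalities gives
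$$E\sigma_R^{-rs}\le\big(e^{s/2}C^{K|R|}\big)^r .$$
Since $rs\ge4q$, the lemma follows. ∎
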